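\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1:}}

\begin{document}

\title{Exactness of the Bogoliubov Approximation\\ for the Dynamics of Interacting Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
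\maketitle

\begin{abstract}
We prove that Bogoliubov's replacement of the zero-momentum mode by a complex number is exact for the real-time dynamics of Bose gases in the thermodynamic limit. The particles move in the continuum, in dimension $d\leq 3$, and interact through any smooth superstable pair potential of finite range. Density, coupling and time are arbitrary, and there is no ultraviolet cutoff. The complex number is a classical degree of freedom, coupled to the other modes by a self-consistency equation. The initial states have smooth reduced density matrices and space averages of polynomially small variance. For coherent initial states, the error on local observables in volume $V$ is $O(V^{-1+\varepsilon})$. This is the dynamical counterpart of the equilibrium theorems of Ginibre and of Lieb, Seiringer and Yngvason. In this setting, it solves a problem recorded as open by Bru and de Siqueira Pedra.
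\end{abstract}

\tableofcontents

\section{Introduction}

In 1947, Bogoliubov \cite{Bog} based his theory of superfluidity on a simple prescription. In the Hamiltonian $H$ of a Bose gas of volume $V$, one writes a complex number $\sqrt{V}c$ for the annihilation operator $a_0$ of the zero-momentum mode, and one fixes $c$ self-consistently. See \cite{ZB} for the history. At equilibrium, this prescription is well understood. Ginibre \cite{Gin} proved in 1968 that the resulting Hamiltonian $H(c)$ gives the exact pressure of superstable gases in the thermodynamic limit. In 2005, Lieb, Seiringer and Yngvason \cite{LSY} bounded the error by $O(V^{-1}\ln V)$, and identified $|c|^2$ with the condensate density in a symmetry-breaking field. See also \cite{Suto}.

The same prescription is routinely used for time-dependent quantities, such as phonon damping \cite{DP} or the evolution after a quench \cite{Col}. The equilibrium proofs rest on convexity inequalities for traces and say nothing about this use. Bru and de Siqueira Pedra open their paper \cite{BP1} by noting that the validity of the substitution for the dynamics of stable Bose gases with ordinary pair interactions is unknown. In \cite{BP1,BP2} they settle the analogous question for lattice fermions and spins with mean-field interactions, extending work of Hepp and Lieb \cite{HL}. They find a classical flow, given by a self-consistency equation and coupled to a short-range quantum dynamics. The present paper treats the bosonic problem.\medskip

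A large literature, going back to \cite{Hepp} and reviewed in \cite{Nap}, derives effective dynamics for condensates when the potential is scaled with the number of particles. Large volumes are reached in \cite{DFPP,PPS}, with a coupling inversely proportional to a density that grows faster than the volume. In \cite{Fer}, with the same coupling, the thermodynamic limit is followed by a high-density limit. Our setting has \emph{no} such small parameter: as in \cite{Gin,LSY}, the potential and the density are fixed, and only the volume grows.\medskip

Two obstacles appear. First, the method of \cite{BP1,BP2} uses Lieb-Robinson bounds for bounded interactions. The extensions that we know of concern lattice bosons \cite{KVS,DLL}, continuum fermions with an ultraviolet cutoff \cite{GNRS,HLS} and, very recently, one-dimensional fermions without cutoff \cite{LLS}. They do not cover our Hamiltonian, so we prove the locality estimates that we need. Second, the substitution is itself non-local. It perturbs $H$ by an unbounded mean-field interaction that does not conserve the particle number and that contains the unknown function $c(t)$. A Gr\"onwall argument with cutoff-dependent constants would lose a factor $\exp(V^{\varepsilon})$. We avoid this loss by solving the linearized feedback exactly, its kernel being a response function that is bounded uniformly in the volume.

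\begin{remark}[Scope of the results]\mbox{}\newline
As in \cite{Gin,LSY,BP1}, ``Bogoliubov approximation'' refers to the substitution alone. The cubic and quartic terms of $H(c)$ are kept, and nothing is claimed about the quadratic truncation. We do not treat singular potentials, potentials that are stable but not superstable, or dimensions $d\geq4$. We also do not verify our hypotheses on initial states for finite-volume Gibbs states of the interacting gas.
\end{remark}

Three statements summarize the paper:
\begin{itemize}
\item Theorem \ref{thm:sc} gives a unique global solution to the Schr\"odinger equation for $H(c(t))$ coupled to the classical equation $i\dot c=V^{-1}\la\partial_{\bar c}H(c)\ra$.
\item Theorem \ref{thm:main}, the main result, shows that this solution reproduces the exact evolution of every local observable, on every bounded time interval, up to a negative power of the volume. It also identifies $|c(t)|^2$ with the exact condensate density at time $t$.
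\item Corollary \ref{cor:inf} states the result in infinite volume. Mixtures, such as condensates with a fixed number of particles, evolve as classical averages of self-consistent trajectories.
\end{itemize}

Several ideas are borrowed. The treatment of mean-field terms as polynomials in almost commuting space averages follows \cite{HL,BP1}. Truncating the Hamiltonian on a class of good states before applying Lieb-Robinson bounds is the strategy of \cite{KVS,DLL,LLS}. Our bound on momenta adapts the local energy method of Fritz and Dobrushin \cite{FD} and the time averaging of Caglioti, Marchioro and Pulvirenti \cite{CMP}, both devised for classical particles. We implement the averaging by an interaction Morawetz functional, in the spirit of \cite{CKSTT}. Commutator expansions with nested cutoffs are standard in scattering theory \cite{HSS}.

Section \ref{sec:alg} introduces observables and states. Section \ref{sec:short} collects the auxiliary estimates on the exact dynamics. Section \ref{sec:long} writes the substitution as a long-range model, and Section \ref{sec:limit} states its exactness. The two long proofs are postponed to Section \ref{sec:tech}. Section \ref{sec:ex} is an appendix with examples of initial states.

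\begin{notation}\mbox{}\newline
\emph{(i)} A time $T>0$ is fixed. Constants $C$ may depend on $T$, on the potential and on the constants in our hypotheses, but not on the side length $L$ of the box, which is assumed to be large.\newline
\emph{(ii)} A number, vector or operator is \emph{negligible} if its norm is $O(L^{-M})$ for every $M$, uniformly in all other parameters. We write $X\approx Y$ if $X-Y$ is negligible, and $X\lesssim Y$ if $X\leq C_M(Y+L^{-M})$ for every $M$.\newline
\emph{(iii)} The symbol $\one[\,\cdot\,]$ denotes indicator functions and spectral projections, and $\ad_Q(A)\doteq[Q,A]$.
\end{notation}

\section{Algebraic Formulation of Bose Gases}\label{sec:alg}

\subsection{Background Space and Local Observables}

Fix $d\in\{1,2,3\}$. For $L\in\mathbb N$, the torus $\Lambda\equiv\Lambda_L\doteq(\mathbb R/L\mathbb Z)^d$ has volume $V\doteq L^d$. It is the union of the cells $\Delta_z\doteq z+[0,1)^d$, $z\in(\mathbb Z/L\mathbb Z)^d$. Let $\mathcal F$ be the bosonic Fock space over $L^2(\Lambda)$, with annihilation operators $a(x)$ and $a(f)$, and let $p\doteq-i\nabla$. We denote by $N_z$ the number of particles in $\Delta_z$, and we set
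\[
\nu_z\doteq 1+N_z\ ,\qquad N\doteq\sum_zN_z\ ,\qquad \hat a\doteq\frac{a_0}{\sqrt V}=\frac1V\int_\Lambda a(x)\,\dd x\ .
\]
For $X\subseteq\Lambda$, the space $\mathcal F$ is the tensor product of the Fock spaces over $X$ and over $\Lambda\setminus X$. An operator is \emph{supported} in $X$ if it acts on the first factor only. Balls of radius less than $L/2$ are identified with balls of $\mathbb R^d$, so that a local observable makes sense on all large tori.

\subsection{State Space}

To include mixed states, all vectors belong to the tensor product of $\mathcal F$ with an arbitrary auxiliary Hilbert space, on which no operator acts. An initial state is a sequence of unit vectors $\Psi\equiv\Psi_L$.

\begin{definition}[Regular states]\mbox{}\newline
The sequence $\Psi$ is regular if, for all $k\in\mathbb N$ and all multi-indices $\alpha_1,\dots,\alpha_k$,
\[
\sup_L\ \sup_{x_1,\dots,x_k\in\Lambda}\|\partial^{\alpha_1}a(x_1)\cdots\partial^{\alpha_k}a(x_k)\Psi_L\|<\infty\ .
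\]
\end{definition}

\noindent This says that the reduced density matrices are smooth, uniformly in the volume. The next notion is a quantitative form of ergodicity.

\begin{definition}[Self-averaging states]\label{def:sa}\mbox{}\newline
The sequence $\Psi$ is self-averaging with exponent $\kappa\in(0,1]$ if there is $K$ such that
\[
\Big\|\frac1V\sum_z\big(A_z-\la\Psi,A_z\Psi\ra\big)\Psi\Big\|^2\leq K\ell^KL^{-\kappa}
\]
for all $\ell\geq1$ and all contractions $A_z$ supported within distance $\ell$ of $z$. It is finitely dependent if $\la\Psi,AA'\Psi\ra=\la\Psi,A\Psi\ra\la\Psi,A'\Psi\ra$ whenever the distance between the supports of $A$ and $A'$ exceeds some fixed constant.
\end{definition}

\noindent Finitely dependent states are self-averaging with $\kappa=1$. Neither translation invariance nor condensation is assumed.

\section{Bosons with Short-Range Interactions}\label{sec:short}

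\subsection{Superstable Hamiltonians}

Let $v\in C_c^\infty(\mathbb R^d)$ be real and even, and write $v_{jl}\doteq v(x_j-x_l)$. We assume superstability \cite{Rue}: there are $b_1>0$ and $b_2\geq0$ such that every finite configuration in $\mathbb R^d$ satisfies
\begin{equation}\label{ss}
\sum_{j<l}v_{jl}\geq\sum_z(b_1N_z^2-b_2N_z)\ .
\end{equation}
This holds if $v\geq0$ and $v(0)>0$, but attractive parts are allowed. By periodic repetition, (\ref{ss}) also holds on $\Lambda$. The Hamiltonian is
\[
H\doteq H^{\rm kin}+H^{\rm int}\doteq\sum_j\tfrac12|p_j|^2+\sum_{j<l}v_{jl}\ .
\]
We write $\Psi_t\doteq e^{-itH}\Psi$ and $A(t)\doteq e^{itH}Ae^{-itH}$. Let $r_v$ be the range of $v$ plus $10$.

\begin{lemma}[Weighted superstability]\label{lem:ss}\mbox{}\newline
Let $0\leq w\in C^1(\Lambda)$. Put $w_z\doteq\inf_{\Delta_z}w$ and $w_z'\doteq\sup_{|x-z|\leq r_v}|\nabla w(x)|$. Then
\[
\sum_{j<l}v_{jl}\frac{w(x_j)+w(x_l)}2\geq\sum_z\Big(\frac{b_1}2w_z\nu_z^2-Cw_z-Cw_z'\nu_z^2\Big)\ .
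\]
\end{lemma}

\begin{proof}
For $x_j\in\Delta_z$ and $x_l\in\Delta_{z'}$, replace the mean of the two weights by $\min(w_z,w_{z'})$. The total error is at most $C\sum_zw_z'\nu_z^2$. The new sum is the integral over $s>0$ of the interaction energy of the particles in the cells with $w_z>s$. Apply (\ref{ss}) for each $s$.
\end{proof}

\noindent In particular, there is a constant $b_3$ such that
\begin{equation}\label{ss2}
b_3+\frac{H^{\rm int}}V\geq\frac{b_1}{2V}\sum_z\nu_z^2\geq\frac{b_1N^2}{2V^2}\ .
\end{equation}

\subsection{Local Densities}

Choose $0\leq\pi\in C_c^\infty((-1,1)^d)$ whose translates $\pi_z\doteq\pi(\cdot-z)$ add up to $1$. Define operators $X_{mn,z}=X_{nm,z}^*$, $0\leq m,n\leq2$, by the identity
\[
\frac12\iint\pi_z(x)v(x-y)(a^*(x)+\bar\zeta)(a^*(y)+\bar\zeta)(a(y)+\zeta)(a(x)+\zeta)\,\dd x\,\dd y=\sum_{m,n}\bar\zeta^m\zeta^nX_{mn,z}
\]
for $\zeta\in\mathbb C$. With $X_{mn}\doteq V^{-1}\sum_zX_{mn,z}$, we have
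\begin{equation}\label{eom}
X_{00}=H^{\rm int}/V\ ,\qquad \hat a=V^{-1}\sum_za(\pi_z)\ ,\qquad[\hat a,H]=X_{10}\ .
\end{equation}
A \emph{density} $O_z$ is one of the operators $X_{mn,z}$, $a(\pi_z)$, $a^*(\pi_z)$. Let $M_z\doteq\sum_{|z'-z|\leq r_v}N_{z'}$. Each density is supported in the cells counted by $M_z$, changes $M_z$ by at most two, and is bounded relative to $(1+M_z)^2$. For $X_{10,z}$ and its adjoint, the power $3/2$ suffices.

\subsection{Dynamics Generated by Short-Range Interactions}

\begin{definition}[Tame vectors]\label{def:tame}\mbox{}\newline
A family of vectors $\Theta$, indexed by $L$ and possibly by other parameters, is tame if:\newline
\emph{(a)} $\|(1+N)^k\Theta\|\leq L^{C_k}$ for every $k$;\newline
\emph{(b)} $\one[N_z>L^\varepsilon]\Theta$ and $\dG(\one[|p|>L^\varepsilon])\Theta$ are negligible for every $\varepsilon>0$, uniformly in $z$.
\end{definition}

We use the following elementary facts.

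\step{(T1)} Regular states are tame. Indeed, all moments of $N_z$ are bounded, and the expectation of $\dG(|p|^{2k})$ is at most $C_kV$.

\step{(T2)} Tameness is preserved by linear combinations with polynomially many, polynomially bounded coefficients. It is also preserved by adding negligible vectors that obey (a). For each $\varepsilon>0$, a tame vector differs negligibly from its projection onto the subspace where $N\leq L^{d+1}$ and all momenta are at most $L^\varepsilon$.

\step{(T3)} Densities map tame vectors to tame vectors. They change each $N_z$ by at most two. Removing the frequencies above $L^\varepsilon$ from $\pi_z$ and $v$ causes a negligible error, after which they raise the largest momentum by at most $2L^\varepsilon$.

\step{(T4)} Given (a), condition (b) holds iff $D\Theta\approx0$ for every $\varepsilon>0$ and for the local contractions
\begin{equation}\label{bad}
D=\one[N_z>L^\varepsilon]\ ,\qquad D=\min\big\{1,\dG(\pi_z\one[|p|>L^\varepsilon]\pi_z)\big\}\ .
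\end{equation}
Indeed, $\one[|p|>L^\varepsilon]\leq V\sum_z\pi_z\one[|p|>L^\varepsilon]\pi_z$, while $\one[|p|>L^\varepsilon]\pi_z\one[|p|\leq L^\varepsilon/2]$ is negligible.

\step{(T5)} If a unit vector $\psi$ has $n\leq L^{d+1}$ particles, all with momenta at most $L$, then $\|\partial^\alpha e^{-itH}\psi\|\leq L^{C_\alpha}$ for $|t|\leq T$. This follows by induction, since $[\partial^\alpha,H]$ contains only lower derivatives. The same holds if $|p|^2/2$ is replaced by another real function of $p$.

\begin{proposition}[Propagation of tameness]\label{prop:tame}\mbox{}\newline
If $\Theta$ is tame, then so is the family $(e^{-itH}\Theta)_{|t|\leq T}$.
\end{proposition}

\begin{proof}
This follows from Lemmata \ref{lem:energy} and \ref{lem:fast}. See the end of Section \ref{sec:mom}.
\end{proof}

\begin{proposition}[Local approximation]\label{prop:loc}\mbox{}\newline
Let $\varepsilon>0$, $L^\varepsilon\leq r\leq L^{1/5}$, $\ell\doteq r^4$ and $P_z\doteq\one[M_z\leq r]$. There are self-adjoint, number-conserving operators $H_z^r$ of norm at most $Cr^{15}$, supported within distance $2\ell$ of $z$ and independent of $L$ at given $r$, with the following property. For a density $O_z$, and for a contraction $A$ supported within a fixed distance of $z$, put
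\[
O_z^r(t)\doteq e^{itH_z^r}P_zO_zP_ze^{-itH_z^r}\ ,\qquad A^r(t)\doteq e^{itH_z^r}Ae^{-itH_z^r}\ .
\]
Then $O_z(t)\Theta\approx O_z^r(t)\Theta$ and $\la\Theta,A(t)\Theta\ra\approx\la\Theta,A^r(t)\Theta\ra$ for tame $\Theta$ and $|t|\leq T$.
\end{proposition}

\begin{proof}
Take a radial $\vartheta\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball. Restrict the convolution kernel of $\frac12|p|^2\vartheta(p/r)$ to $|x|\leq1$, and call $\mathsf t$ the resulting operator. The restriction changes the operator negligibly, and $\|\mathsf t\|\leq Cr^2$. Put
\[
h_z\doteq P_z\big(\tfrac12\dG(\pi_z\mathsf t+\mathsf t\pi_z)+X_{00,z}\big)P_z\ ,\qquad H^r\doteq\sum_zh_z\ ,\qquad H_z^r\doteq\sum_{|z'-z|\leq\ell}h_{z'}\ .
\]
Then $\|h_z\|\leq Cr^3$. By (T2), we may assume that (T5) applies to the components of $\Theta$. By Proposition \ref{prop:tame}, the cutoffs in $H^r$ act trivially on $e^{-itH}\Theta$ up to negligible errors. For the momentum cutoff we use (T5) and
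\begin{equation}\label{interp}
\big\||p_1|^2\one[|p_1|>r]\psi\big\|^2\leq\big\||p_1|^4\psi\big\|\,\big\|\one[|p_1|>r]\psi\big\|\ .
\end{equation}
So $(H-H^r)e^{-itH}\Theta\approx0$, and Duhamel's formula gives $e^{-itH}\Theta\approx e^{-itH^r}\Theta$. Applying this also to the tame vector $O_ze^{-itH}\Theta$, we get $O_z(t)\Theta\approx e^{itH^r}P_zO_zP_ze^{-itH^r}\Theta$.

Finally, we use the Lieb-Robinson bound \cite{LR}, \cite[Section 3]{NSY}. It applies to interactions of fixed range and norm at most $J$, on a tensor product of Hilbert spaces of any dimension. It states that removing the terms at distance greater than $\ell$ from a local contraction changes its evolution by at most $C\ell^de^{CJ|t|-\ell/C}$. Here $J\leq Cr^3$ and $\ell=r^4$, so this is negligible.
\end{proof}

It follows that $O_z^r(t)$ preserves tameness. Hence, on tame vectors, a product of evolved densities may be replaced by the product of their approximations.

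The next proposition removes the powers of $r$ from certain expectations. We use the Fock space localization of \cite{DG}. For $L'\leq L$, let $\chi\doteq\chi_0(\cdot/L')$, where $0\leq\chi_0\leq1$ is smooth, equals $1$ for $|x|\leq1/8$ and vanishes for $|x|\geq1/4$. The map $f\mapsto(\chi f,(1-\chi^2)^{1/2}f)$ is an isometry from $L^2(\Lambda_L)$ to $L^2(\Lambda_{L'})\oplus L^2(\Lambda_L)$. Its second quantization sends $\Psi$ to a state $\Psi^{[L']}$ on the torus $\Lambda_{L'}$, the second Fock space being counted as auxiliary. This state agrees with $\Psi$ on the ball of radius $L'/8$.

\begin{proposition}[Volume-independent estimates]\label{prop:resp}\mbox{}\newline
Let $\Psi$ be regular and $s,t\in[0,T]$.\newline
\emph{(i)} For any two densities and every $z$,
\[
|\la\Psi,O_z(t)\Psi\ra|+\Big|\sum_{z'}\la\Psi,[O_z(s),O'_{z'}(t)]\Psi\ra\Big|\leq C\ .
\]
\emph{(ii)} For contractions $A$ supported in a fixed ball, $|\la\Psi,A(t)\Psi\ra-\la\Psi^{[L']},A(t)\Psi^{[L']}\ra|\leq C/L'$, where the second evolution takes place on $\Lambda_{L'}$.
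\end{proposition}

\begin{proof}
By translation, take $z=0$. The reduced density matrices of $\Psi^{[L']}$ are those of $\Psi$ multiplied by cutoffs. These states are therefore regular, with constants independent of $L$ and $L'$.

Consider the lengths $L',2L',4L',\dots$ below $L$, with the corresponding localized states, followed by $L$ with the state $\Psi$. Let $L_1<L_2$ be two consecutive lengths, and apply Proposition \ref{prop:loc} with $r=L_1^{1/8}$ on both tori. Each of the three expectations in the statement becomes, up to $C/L_1$, the expectation of an operator supported within distance $6\sqrt{L_1}$ of the origin. This operator is the same on both tori, and the two states agree on its support. So each expectation changes by at most $C/L_1$ from one length to the next.

Summing gives (ii). For (i), take $L'$ large but fixed. On that torus, the expectations are bounded by moments of the conserved operator $N$.
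\end{proof}

\section{The Bogoliubov Approximation as a Long-Range Model}\label{sec:long}

\subsection{Approximating Hamiltonians}

Write $\mathcal F=\mathcal F_0\otimes\mathcal F'$, where $\mathcal F_0$ is the Fock space of the zero mode. For $c\in\mathbb C$, let $H(c)=H^{\rm kin}+H^{\rm int}(c)$ be obtained from the normal ordered form of $H$ by writing $c$ for $\hat a$ and $\bar c$ for $\hat a^*$. It acts on $\mathcal F'$ only. Equivalently, $H(c)$ is the partial expectation of $H$ in the coherent vector of $\mathcal F_0$ on which $\hat a=c$.

Put $B\doteq\hat a-c$. Taylor's formula for normal ordered polynomials, applied to $c=\hat a-B$, gives
\begin{align}
V^{-1}H^{\rm int}(c)&=\sum_{m,n}(-1)^{m+n}B^{*m}X_{mn}B^n\ ,\label{taylor}\\
X(c)\doteq V^{-1}\partial_{\bar c}H(c)&=\sum_{m\leq1,\,n}(-1)^{m+n}(m+1)B^{*m}X_{m+1,n}B^n\ .\label{taylorX}
\end{align}
Thus $H(c)-H$ is the volume times a polynomial in space averages. This is the form of the long-range models of \cite{BP1}, here with unbounded operators in the continuum.

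\begin{lemma}[Bound on the classical force]\label{lem:X}\mbox{}\newline
Let $\|\Theta\|_c^2\doteq\la\Theta,(b_3+H^{\rm int}(c)/V)\Theta\ra$. Uniformly in $c\in\mathbb C$,
\[
|\la\Theta',X(c)\Theta\ra|+|\la\Theta,X(c)\Theta'\ra|\leq C\|\Theta'\|_c\|\Theta\|_c^{1/2}\|\Theta\|^{1/2}\ .
\]
\end{lemma}

\begin{proof}
Both matrix elements of $X_{10,z}$ are at most $C\|(1+M_z)\Theta'\|\,\|(1+M_z)^{1/2}\Theta\|$. Average over $z$, and use the Cauchy-Schwarz inequality and (\ref{ss2}). This proves the bound with $X_{10}$ and $H^{\rm int}$ in place of $X(c)$ and $H^{\rm int}(c)$. Now take the partial expectation in the coherent vector.
\end{proof}

\subsection{Self-Consistency Equations}

\begin{definition}[Bogoliubov dynamics]\label{def:bog}\mbox{}\newline
The Bogoliubov dynamics of a unit vector $\Psi$ is the pair $(c(t),\Phi_t)$ solving
\begin{align}
i\partial_t\Phi_t&=\big(H(c(t))+iV(\dot cB^*-\dot{\bar c}B)\big)\Phi_t\ ,&\Phi_0&=\Psi\ ,\label{sc1}\\
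i\dot c(t)&=\la\Phi_t,X(c(t))\Phi_t\ra\ ,&c(0)&=\la\Psi,\hat a\Psi\ra\ ,\label{sc2}
\end{align}
where $B=\hat a-c(t)$.
\end{definition}

The non-zero modes evolve with $H(c(t))$, and (\ref{sc2}) is Hamilton's equation for the classical variable $c$. This is a closed system, which makes no reference to the exact dynamics.

The second term in (\ref{sc1}) acts on $\mathcal F_0$ only. It translates $\hat a$ rigidly by $c(t)-c(0)$, and thereby inserts $c(t)$ into the observables. In particular, $\|(\hat a-c(t))\Phi_t\|$ is constant. If the zero mode is initially coherent, then $\hat a\Phi_t=c(t)\Phi_t$ at all times.

\begin{theorem}[Self-consistency equations]\label{thm:sc}\mbox{}\newline
For every unit vector $\Psi\in\mathrm{dom}(H)$, Equations (\ref{sc1})-(\ref{sc2}) have a unique global solution with $c\in C^1$ and $\Phi$ continuous in the graph norm of $H$. The energy $\la\Phi_t,H(c(t))\Phi_t\ra$ is conserved.
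\end{theorem}

\begin{proof}
In this proof, constants may depend on $L$. Let $N'$ be the number operator of $\mathcal F'$. By (\ref{ss2}) and the boundedness of $v$, we have $\mathrm{dom}(H)=\mathrm{dom}(H^{\rm kin})\cap\mathrm{dom}(N^2)$, and likewise for $H(0)$ with $N'$. The translation of the zero mode preserves $\mathrm{dom}(H)$ and decouples from the rest, so we ignore it.

The difference $H(c)-H(0)$ is a polynomial in $c,\bar c$ whose coefficients are bounded relative to $(1+N')^{3/2}$. Hence all $H(c)$ are self-adjoint on the same domain. By Kato's theorem \cite[Theorem X.70]{RS}, a given path $c\in C^1$ defines a unitary propagator that preserves this domain. The graph norm grows at most exponentially, at a rate controlled by $\sup|c|$ and $\sup|\dot c|$.

For two paths on $[0,\tau]$, Duhamel's formula bounds the distance between the evolved vectors by $C\tau\sup|c_1-c_2|$. Therefore $c\mapsto c(0)-i\int_0^t\la\Phi_s,X(c(s))\Phi_s\ra\dd s$ is a contraction on a ball of $C^1$ paths with the given initial value, if $\tau$ is small. This gives local existence and uniqueness.

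The derivative of the energy is $2V\,\mathrm{Re}(\dot{\bar c}\,i\dot c)=0$. By (\ref{ss2}), the energy bounds $|c|$ and $\|N'\Phi_t\|$, hence also $|\dot c|$. The graph norm cannot blow up, and the solution is global.
\end{proof}

Regular states belong to $\mathrm{dom}(H)$. By (\ref{taylor}), the generator in (\ref{sc1}) equals $H+W(t)$, where
\begin{equation}\label{W}
\frac{W(t)}V=-B^*(X_{10}-i\dot c)-(X_{10}-i\dot c)^*B+\sum_{m+n\geq2}(-1)^{m+n}B^{*m}X_{mn}B^n\ .
\end{equation}
Every term contains at least two of the factors $B$, $X_{10}-i\dot c$ and their adjoints. By (\ref{eom}), these factors have mean zero in $\Psi_t$ if $c(t)=\la\Psi_t,\hat a\Psi_t\ra$ for all $t$. This second-order vanishing is the reason why the approximation is exact.

\section{Limit Dynamics -- Exactness of the Approximation}\label{sec:limit}

\begin{theorem}[Exactness of the Bogoliubov approximation]\label{thm:main}\mbox{}\newline
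Let $d\leq3$, and let $v\in C_c^\infty(\mathbb R^d)$ be real, even and superstable. Let $\Psi$ be regular, with exact evolution $\Psi_t$ and Bogoliubov dynamics $(c(t),\Phi_t)$. Fix $T,R_0>0$. The following bounds hold uniformly for $t\in[0,T]$ and for all contractions $A$ supported in a ball of radius $R_0$.\medskip\newline
\emph{(i)} If $\Psi$ is self-averaging with exponent $\kappa$, then
\[
|\la\Psi_t,A\Psi_t\ra-\la\Phi_t,A\Phi_t\ra|+\|(\hat a-c(t))\Psi_t\|\leq CL^{-\kappa/200}\ .
\]
\emph{(ii)} If $\Psi$ is finitely dependent, then for every $\varepsilon>0$,
\[
|\la\Psi_t,A\Psi_t\ra-\la\Phi_t,A\Phi_t\ra|\leq C_\varepsilon V^{-1+\varepsilon}\ ,\qquad\|(\hat a-c(t))\Psi_t\|\leq C_\varepsilon V^{-1/2+\varepsilon}\ .
\]
\end{theorem}

\begin{proof}
Both assertions are deduced from Lemmata \ref{lem:conf}-\ref{lem:close} at the end of Section \ref{sec:stab}.
\end{proof}

The two evolved states are thus close in trace norm on every bounded region. Moreover, in the \emph{exact} state, $a_0/\sqrt V$ acts asymptotically as the number $c(t)$. The condensate density $V^{-1}\la\Psi_t,a_0^*a_0\Psi_t\ra$ therefore equals $|c(t)|^2$ up to a vanishing error.

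We now pass to infinite volume. We say that $\Psi_L$ \emph{converges locally} to a state $\rho$ on the local observables of $\mathbb R^d$ if the restrictions to each ball converge in trace norm.

\begin{corollary}[Infinite-volume dynamics]\label{cor:inf}\mbox{}\newline
Let $\rho$ be the local limit of a regular sequence, and let $t\geq0$.\newline
\emph{(i)} The exact evolution of this sequence converges locally to a state $\rho_t$ that depends only on $\rho$ and $t$.\newline
\emph{(ii)} There are regular self-averaging sequences converging locally to $\rho$. For each of them, the Bogoliubov dynamics converges locally to $\rho_t$.\newline
\emph{(iii)} If $\rho=\int\rho^\xi\,\mathbb P(\dd\xi)$ is a mixture of local limits of regular sequences, then $\rho_t=\int\rho_t^\xi\,\mathbb P(\dd\xi)$.
\end{corollary}

\begin{proof}
We have $\la\Psi_L^{[L']},A(t)\Psi_L^{[L']}\ra=\la\Psi_L,A_{L'}\Psi_L\ra$ for a contraction $A_{L'}$ that is supported in the ball of radius $L'/4$ and depends neither on $L$ nor on the state. By Proposition \ref{prop:resp} (ii), $\la\Psi_L,A(t)\Psi_L\ra$ converges to $\rho_t(A)\doteq\lim_{L'}\rho(A_{L'})$, uniformly in $A$. This proves (i), and (iii) follows by dominated convergence.

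For (ii), take $L'\doteq\lfloor\sqrt L\rfloor$. Fill $\Lambda_L$ with independent copies of $\Psi_L^{[L']}$ on disjoint balls of radius $L'/4$, one of them centered at the origin. The resulting sequence is regular and converges locally to $\rho$. The variance in Definition \ref{def:sa} is at most $C(\ell+\sqrt L)^d/V$. The last assertion follows from (i) and Theorem \ref{thm:main}.
\end{proof}

\section{Technical Proofs}\label{sec:tech}

We prove Proposition \ref{prop:tame} in Section \ref{sec:mom}, and Theorem \ref{thm:main} in Section \ref{sec:stab}. The second proof uses the first only through the statements of Section \ref{sec:short}, and each has its own notation.

\subsection{Bounds on Densities and Momenta}\label{sec:mom}

Fix $\varepsilon\in(0,1/2)$ and put
\[
R\doteq L^\varepsilon\ ,\qquad\eta\doteq\tfrac1{100}\ ,\qquad r\doteq R^{\eta/6}\ ,\qquad E_0\doteq R^{3+\eta/2}\ ,\qquad E\doteq R^{3+\eta}\ .
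\]
By (T2), it suffices to evolve a vector $\psi$ with $\|\psi\|\leq1$ and $n\leq L^{d+1}$ particles, all of momentum at most $r$, such that $\one[N_z>r]\psi\approx0$. By time reversal, we take $t\in[0,T]$.

We first limit the velocities. Let $\vartheta$ be smooth and non-decreasing, with $\vartheta(s)=s$ on $[0,1]$ and $\vartheta=2$ on $[3,\infty)$. Define
\[
\omega(p)\doteq R\int_0^{|p|}\vartheta(s/R)\,\dd s\ ,\qquad u\doteq\nabla\omega\ ,\qquad H_R\doteq\sum_j\omega(p_j)+H^{\rm int}\ ,\qquad\psi_t\doteq e^{-itH_R}\psi\ .
\]
Thus $u(p)=p$ for $|p|\leq R$, and $R\leq|u|\leq2R$ otherwise. We write $\omega_j\doteq\omega(p_j)$ and $u_j\doteq u(p_j)$.

\step{Symbolic calculus} Let $\cS^m$ be the class of functions $s$ of the momenta of at most two particles such that $|\partial^\alpha s|\leq C_\alpha R^{m-|\alpha|}$. For a function $g$ of the positions and a weight $0\leq\varrho\leq L^C$, we write $g=O(\varrho)$ if $|\partial^\alpha g|\leq C_\alpha\varrho$ for all derivatives, including $\alpha=0$, in the coordinates of these particles. An operator is $\cO(\varrho)$ if, for every $M$, it is a sum of $C_M$ terms $g\,s(p)$ with $g=O(\varrho)$ and $s\in\cS^0$, up to an error of norm $C_ML^{-M}$. A sum of polynomially many operators $\cO(\varrho_i)$ is called $\cO(\sum_i\varrho_i)$.

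Suppose that $\nabla s\in\cS^{m-1}$. Expand $g$ in a Fourier series, use $s(p)e^{iq\cdot x}=e^{iq\cdot x}s(p+q)$, and apply Taylor's formula. For $k\geq1$, this gives
\begin{equation}\label{calc}
\Big\|s(p)g-\sum_{|\alpha|<k}\frac{(-i\partial)^\alpha g}{\alpha!}\,(\partial^\alpha s)(p)\Big\|\leq C_kL^CR^{m-k}\ ,
\end{equation}
with an exponent $C$ independent of $k$. The right-hand side is smaller than any given power of $L$ when $k$ is large. Hence $i[s,g]=\cO(R^{m-1}\varrho)$ if $\nabla g=O(\varrho)$, and $i[s,g]=\nabla g\cdot\nabla s+\cO(R^{m-2}\varrho)$ if $\nabla^2g=O(\varrho)$. The same computation applies to double commutators.

By (\ref{calc}), up to negligible errors, $g$ does not connect momenta at distance $R/C$, and $s(p)$ does not connect positions at distance $1$. Decomposing into cells, we obtain, for $s\in\cS^0$ and polynomially bounded vectors,
\begin{equation}\label{local}
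|\la\xi',g\,s(p)\xi\ra|\lesssim\|\varrho_1\xi'\|\,\|\varrho_2^+\xi\|\qquad\text{if }|g|\leq\varrho_1\varrho_2\ .
\end{equation}
Here $\varrho_2^+$ is the supremum of $\varrho_2$ over bounded displacements of the particles on which $s$ acts.

Finally, $\nu(x)$ denotes $1$ plus the number of particles within distance $C$ of $x$. This radius, like those of the indicator functions below, may increase by a constant each time (\ref{local}) is used.

\begin{lemma}[Local energies]\label{lem:energy}\mbox{}\newline
\emph{(i)} The vector $\psi_t$ is negligible outside the set of configurations such that $\sum_{|z-y|\leq R}\nu_z^2\leq CE$ for all $y$. The same holds for its image under any polynomially bounded operator acting on two particles.\newline
\emph{(ii)} If $\xi$ is the image of $\psi_t$ under a contraction acting on particle $1$, then
\[
\sum_{j\geq2}\big\|\one[|x_1-x_j|\leq R]\,u_j\xi\big\|^2\lesssim E\|\xi\|^2\ .
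\]
\end{lemma}

\begin{proof}
Fix a lattice point $y$. Let $w$ be the periodization of $(1+|x-y|^2/R^2)^{-2}$, and let $\gamma\doteq\sqrt w$. Then $\nabla\gamma=O(\gamma/R)$ and $\sum_zw_z\leq CR^3$. Since $w\geq L^{-4}$, negligible errors can be absorbed in bounds that contain $w$. For a set $J$ of particles, put
\[
k_j\doteq\gamma(x_j)(1+\omega_j)\gamma(x_j)\ ,\qquad k_J\doteq\prod_{j\in J}k_j\ ,\qquad U_J\doteq E_0+\sum_{j<l;\ j,l\notin J}v_{jl}\frac{w(x_j)+w(x_l)}2\ .
\]
For bounded $|J|$, Lemma \ref{lem:ss} shows that $U_J$ is comparable with $E_0+\sum_zw_z\nu_z^2$. Write $U^{[s]}\doteq U^s/s!$. For $m\in\mathbb N$, we use the following substitute for the $m$-th power of the local energy:
\[
\mathcal E_m\doteq\sum_{|J|\leq m}k_JU_J^{[m-|J|]}\ .
\]
Each summand is a product of commuting positive operators. We show that $\pm i[H_R,\mathcal E_m]\leq C\mathcal E_m$.

\step{Step 1} Let $\beta\doteq(1,\sqrt\omega\,p/|p|)$, so that $|\beta|^2=1+\omega$ and $\nabla\beta\in\cS^0$. The operators $Z\doteq i[\omega,\gamma]$, $[\beta,\gamma]$ and $[\beta,Z]$ are $\cO(\gamma)$. Hence, for one-particle vectors $\xi$,
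\[
\|\beta Z\xi\|\leq C\|\gamma\beta\xi\|+C\|\gamma\xi\|\leq C\|\beta\gamma\xi\|\ .
\]
The quadratic form of $i[\omega_j,k_j]$ is $2\,\mathrm{Re}\la\beta Z\xi,\beta\gamma\xi\ra$, so $\pm i[\omega_j,k_j]\leq Ck_j$.

Next, $|\beta(p+q)|\leq C(1+|q|)|\beta(p)|$. By Fourier expansion, $v_{jl}$ therefore remains bounded after conjugation with $|\beta(p_j)||\beta(p_l)|$. This gives $\pm i[v_{jl},k_jk_l]\leq Ck_jk_l$. So the terms of $H_R$ that involve only particles of $J$ contribute at most $C$ times the summand of index $J$. The pair potentials outside $J$ commute with this summand.

\step{Step 2} The remaining contributions are indexed by a set $I$ with $|I|<m$ and a particle $j\notin I$. Put $J\doteq I\cup\{j\}$, $s\doteq m-|J|$, $\mathsf v_j\doteq\sum_{l\notin J}v_{jl}$ and $h_j\doteq U_I-U_J$. The contribution is $k_I$ times
\[
U_J^{[s]}i[\mathsf v_j,k_j]+i[\omega_j,U_I^{[s+1]}]=U_J^{[s]}\big(i[\mathsf v_j,k_j]+i[\omega_j,h_j]\big)+\sum_{b=2}^{s+1}U_J^{[s+1-b]}\,i[\omega_j,h_j^{[b]}]\ .
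\]
Freeze the positions outside $J$, and regard this as an operator on particle $j$. In the first bracket, the work done by the forces cancels. What is left of the term of index $l$ is
\[
Zv_{jl}\gamma+\gamma v_{jl}Z+\tfrac i2\big[\omega_j,v_{jl}(w(x_l)-w(x_j))\big]\ .
\]
The bracket is therefore $\cO(w(x_j)\nu(x_j))$. Moreover, $i[\omega_j,h_j^{[b]}]=\cO(R\,w(x_j)^b\nu(x_j)^b)$. Now sum over $j$. Since $U_I\geq R^2$, we have for $b\geq2$
\[
\sum_jw(x_j)\nu(x_j)\leq CU_I\ ,\qquad R\sum_jw(x_j)^b\nu(x_j)^b\leq CRU_I^{(b+1)/2}\leq CU_I^b\ .
\]
The total for the set $I$ is at most $Ck_IU_I^{m-|I|}$. This proves the commutator bound.

\step{Step 3} On momenta at most $r$, the form $k_j$ is bounded by $Cr^2w(x_j)$. This follows from $\omega\leq C|p|^2$ and (\ref{local}) with $r$ in place of $R$. Since initially $N_z\leq r$ up to negligible errors, and $r^3R^3=E_0$, we get $\la\psi,\mathcal E_m\psi\ra\leq CE_0^m$. By Gr\"onwall's inequality, the same bound holds for $\psi_t$.

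As $m$ is arbitrary, the term $J=\emptyset$ shows that $\one[U_\emptyset>E]\psi_t\approx0$. This gives (i), because moving two particles changes each $\nu_z$ by a bounded factor.

For (ii), let $\tilde k_j\doteq u_j\cdot w(x_j)u_j$. These operators commute, and they satisfy $0\leq\tilde k_j\leq Ck_j$ and $\tilde k_j\leq CR^2$. Hence the $m$-th moment of $\sum_{j\geq2}\tilde k_j$ is at most $C\sum_{b\leq m}R^{2(m-b)}\la\psi_t,\mathcal E_b\psi_t\ra\leq CE_0^m$. So $\one[\sum_{j\geq2}\tilde k_j>E]\psi_t\approx0$. This projection commutes with all operators on particle $1$. Apply it to $\one[x_1\in\Delta_y]\xi$ and sum over $y$.
\end{proof}

For $d=3$, an energy $E$ would suffice to accelerate many particles to speed $R$. To exclude this, we show that a fast particle spends little time in regions of high energy. Put
\[
\xi\equiv\xi_t\doteq\one[|p_1|>\theta R]\psi_t\ ,\qquad P(\theta)\doteq\sup_{t\in[0,T]}\|\xi_t\|^2\ .
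\]
Fix $\frac14\leq\theta<\theta_0<\theta_1<\theta_2<\theta'\leq\frac12$. Let $\chi=\chi(p_1)\in\cS^0$ be a radial cutoff that vanishes for $|p_1|\leq\theta_0R$ and equals $1$ for $|p_1|\geq\theta_1R$. For $j\geq2$, write $y_j\doteq x_1-x_j$, $u_{1j}\doteq u_1-u_j$ and $\phi_j\doteq\one[|y_j|\leq C]$.

\begin{lemma}[Time averages along a fast particle]\label{lem:mor}\mbox{}\newline
With $\mathfrak B\doteq R^{23/5+3\eta}$,
\[
\int_0^T\Big(\sum_{j\geq2}\|\phi_j\,u_j\otimes u_{1j}\,\chi\psi_t\|^2+R^2\|\nu(x_1)\chi\psi_t\|^2\Big)\dd t\lesssim\mathfrak B\,P(\theta)\ .
\]
\end{lemma}

\begin{proof}
Let $\lambda\doteq R^{2/5}$, and let $D$ be a large constant. Put $\mathsf a(y)\doteq(D^2+|y|^2)^{(1+\eta)/2}$ and $\mu(y)\doteq(D^2+|y|^2)^{(\eta-1)/2}$. With $C$ independent of $D$,
\begin{equation}\label{hess}
\eta\mu\leq\nabla^2\mathsf a\leq2\mu\ ,\qquad|\nabla^3\mathsf a|\leq C\mu/(D+|y|)\ .
\end{equation}
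Let $\bA(y)\doteq\zeta(y/\lambda)\nabla\mathsf a(y)$, where $0\leq\zeta\leq1$ is smooth, equals $1$ for $|y|\leq1$ and vanishes for $|y|\geq2$. Write $\bA_j$, $\bA_j'$ and $\mu_j$ for the values at $y_j$ of $\bA$, of its Jacobian matrix and of $\mu$. With $\one_j\doteq\one[|y_j|\leq2\lambda+C]$,
\[
\bA_j=O(R^\eta\one_j)\ ,\qquad\bA_j'=O(\mu_j\one_j)\ ,\qquad\nabla\bA_j'=O\big(R^\eta(1+|y_j|)^{-2}\one_j\big)\ .
\]
On the configurations of Lemma \ref{lem:energy} (i), the Cauchy-Schwarz inequality and $d\leq3$ give
\begin{equation}\label{sums}
\nu(x)+\sum_j\frac{\one_j}{(1+|y_j|)^2}\lesssim E^{1/2}\ ,\qquad\sum_j\one_j\lesssim\lambda^{3/2}E^{1/2}\ ,\qquad\sum_j\one_j\nu(x_j)\lesssim E\ .
\end{equation}
Symbols are turned into operators by writing functions of the positions on the left. Consider
\[
\mathcal M\doteq\chi^2\Big(\sum_{j\geq2}\tfrac12|u_j|^2\,u_{1j}\cdot\bA_j+\sum_{2\leq j<l}v_{jl}\,u_1\cdot\frac{\bA_j+\bA_l}2\Big)\ .
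\]
All symbols below are supported in $\operatorname{supp}\chi$, so $\psi_t$ can be replaced by $\xi$ in their expectations. We call a term \emph{admissible} if its expectation has modulus $\lesssim\mathfrak B\|\xi\|^2$.

\step{Step 1} By (\ref{calc}), $i[H_R,\mathcal M]$ differs from the time derivative of the symbol $\mathcal M$ along the classical flow of $H_R$ by
\begin{equation}\label{rem}
R^\eta\,\cO\Big(\sum_j\one_j\Big(\frac{R^3}{(1+|y_j|)^2}+R\nu(x_1)+R\nu(x_j)+\nu(x_1)\nu(x_j)\Big)\Big)\ .
\end{equation}
The first term comes from the kinetic energy acting on the first sum in $\mathcal M$. The next two come from the potential acting on the first sum and from the kinetic energy acting on the second. The last one bounds the entire commutator of the potential with the second sum, which we discard from now on.

By (\ref{local}) and (\ref{sums}), the expectation of (\ref{rem}) is at most a constant times
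\[
R^\eta\big(R^3E^{1/2}+R\lambda^{3/2}E+RE+E^{3/2}\big)\|\xi\|^2\ ,
\]
up to a negligible error. So (\ref{rem}) is admissible. All errors caused below by reordering factors are also of the form (\ref{rem}).

\step{Step 2} Let $\mathsf f_j\doteq-\sum_{l\neq j}\nabla v(x_j-x_l)$ be the force on particle $j$. For $j\geq2$, its action on the first sum is
\begin{equation}\label{force}
\chi^2\Big((\mathsf f_j\cdot u_j)(u_1\cdot\bA_j)+\mathsf f_j\cdot\big(\nabla_{p_j}\tfrac12|u_j|^2-u_j\big)(u_1\cdot\bA_j)-(\mathsf f_j\cdot\nabla_{p_j})\big(\tfrac12|u_j|^2u_j\big)\cdot\bA_j\Big)\ .
\end{equation}
The second term is supported where $|u_j|\geq R$, and the third is quadratic in $u_j$. These two terms, and the action of $\mathsf f_1$ on the first sum, are therefore finite sums of symbols $g\,u_j^au_j^b\,s$. Here $a,b$ label components, $s\in\cS^0$ and $g=O(R^\eta\one_j(\nu(x_1)+\nu(x_j)))$. Move $u_j^a$ to the left. By (\ref{local}) and Lemma \ref{lem:energy}, the total expectation is
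\[
\lesssim R^\eta E^{1/2}\sum_j\|\one_ju_j\xi\|^2\lesssim R^\eta E^{3/2}\|\xi\|^2\ ,
\]
which is admissible. In the first term of (\ref{force}), the force exerted by particle $1$ gives $\cO(R^{2+\eta}\nu(x_1))$ after summation over $j$, which is admissible as well.

What remains of the classical derivative is $\mathcal M_1+\mathcal M_2+\mathcal M_3$, where
\begin{align*}
\mathcal M_1&\doteq\chi^2\sum_j\tfrac12|u_j|^2\,u_{1j}\cdot\bA_j'u_{1j}\ ,\qquad\mathcal M_2\doteq\chi^2u_1\cdot\mathbf Pu_1\ ,\qquad\mathbf P\doteq\sum_{2\leq j<l}v_{jl}\frac{\bA_j'+\bA_l'}2\ ,\\
\mathcal M_3&\doteq\frac{\chi^2}2\sum_{j,l\geq2;\ j\neq l}\Big(\big(u_j\cdot\nabla v(x_j-x_l)\big)\,u_1\cdot(\bA_l-\bA_j)-v_{jl}\,u_1\cdot\bA_j'u_j\Big)\ .
\end{align*}
The term $\mathcal M_1$ is the transport of the first sum, and $\mathcal M_2$ comes from the motion of particle $1$ in the second sum. The term $\mathcal M_3$ combines the motion of the other particles in the second sum with the rest of the first term of (\ref{force}).

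\step{Step 3} In $\mathcal M_1$, place $\bA_j'$ between two factors $\chi u_j^au_{1j}$. The part of $\bA_j'$ that contains $\nabla\zeta$ is $O(\lambda^{\eta-1}\one_j)$. It contributes $\lesssim\lambda^{\eta-1}R^2E\|\xi\|^2$, which is admissible. By (\ref{hess}), the other part is bounded below by a positive constant times $\sum_j\|\phi_j\,u_j\otimes u_{1j}\chi\psi_t\|^2$.

In $\mathcal M_2$, place $\mathbf P$ between two factors $\chi u_1$. For a unit vector $\mathbf e\in\mathbb R^d$, apply Lemma \ref{lem:ss} to the particles $j\geq2$, with the weight $\zeta(y/\lambda)\,\mathbf e\cdot\nabla^2\mathsf a(y)\mathbf e$ at $y=x_1-x$. For cells within distance $\lambda/2$ of $x_1$, the gradient term is absorbed by (\ref{hess}) if $D$ is large. The more distant cells, the terms with $\nabla\zeta$ and the terms without $\nu_z^2$ cost at most $C\lambda^{\eta-1}E+C\lambda^3\leq C\lambda^{\eta-1}E$. So, for some $b>0$,
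\[
\mathbf e\cdot\mathbf P\mathbf e\geq b\,\mathcal D-C\lambda^{\eta-1}E\ ,\qquad\mathcal D\doteq\sum_{|z-x_1|\leq R}\mu(x_1-z)\nu_z^2\ .
\]
Up to admissible terms, the real part of the expectation of $\mathcal M_2$ is thus at least $b\|\mathcal D^{1/2}\chi u_1\psi_t\|^2$.

Finally, $\mathcal M_3=\chi^2\sum_ju_1\cdot\mathbf G_ju_j$ with $\mathbf G_j=O(\mu_j\one_j\nu(x_j))$, and $\sum_j\mu_j^2\one_j\nu(x_j)^2\lesssim E^{1/2}\mathcal D$. Move $\chi u_1$ to the left and use Lemma \ref{lem:energy} (ii). Up to admissible terms, the expectation of $\mathcal M_3$ has modulus at most
\[
CE^{1/4}\|\mathcal D^{1/2}\chi u_1\psi_t\|\,E^{1/2}\|\xi\|\leq\frac b2\|\mathcal D^{1/2}\chi u_1\psi_t\|^2+CE^{3/2}\|\xi\|^2\ .
\]

\step{Step 4} The operator $\mathcal M$ is itself admissible. Indeed, after one factor $u_j$ is moved to the left in the first sum, its expectation is $\lesssim(R^{1+\eta}E+R^2\lambda^{3/2}E^{1/2})\|\xi\|^2$. Integrate the derivative of $\mathrm{Re}\la\psi_t,\mathcal M\psi_t\ra$ over $[0,T]$. This proves the assertion with $\|\mathcal D^{1/2}\chi u_1\psi_t\|^2$ as the second integrand. Since $|u_1|\geq R/4$ on $\operatorname{supp}\chi$, we can write $R\chi=s\cdot\chi u_1$ with $s\in\cS^0$. By (\ref{local}), $R\|\nu(x_1)\chi\psi_t\|\lesssim\|\mathcal D^{1/2}\chi u_1\psi_t\|$.
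\end{proof}

\begin{lemma}[Absence of fast particles]\label{lem:fast}\mbox{}\newline
We have $P(\theta')\lesssim R^{-1/40}P(\theta)$. Consequently, $P(1/2)$ is negligible.
\end{lemma}

\begin{proof}
Let $f\in\cS^0$ be a radial cutoff, with $0\leq f\leq1$, that vanishes for $|p|\leq\theta_2R$ and equals $1$ for $|p|\geq\theta'R$. Then $\nabla f=\tilde fu$ with $\tilde f\in\cS^{-2}$. Consider
\[
\mathcal A\doteq f(p_1)+\sum_{j\geq2}v_{1j}\tilde f(p_1)\ .
\]
It annihilates $\psi$, and the expectation of its second term is $\lesssim R^{-2}E^{1/2}P(\theta)$. In its commutator with $H_R$, the two terms that contain $\nabla v(y_j)\cdot u_1$ cancel:
\begin{equation}\label{dA}
i[H_R,\mathcal A]=-\sum_{j\geq2}\nabla v(y_j)\cdot u_j\tilde f(p_1)+\cO\big(R^{-2}\nu(x_1)+R^{-3}\nu(x_1)^2\big)\ .
\end{equation}
All symbols here are supported in $\operatorname{supp}\tilde f$, so their expectations can be taken in $\chi\psi_t$. By Lemma \ref{lem:mor}, the time integral of the remainder is $\lesssim(R^{-2}E^{1/2}+R^{-5}\mathfrak B)P(\theta)$.

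For the main term, take $\tilde\chi\in\cS^0$ supported in $\theta_1R<|p|<3R/4$ and equal to $1$ on $\operatorname{supp}\tilde f$. Put
\[
\sigma_0\doteq\tfrac12\big(u_1\tilde f(p_1)\tilde\chi(p_j)+u_j\tilde f(p_j)\tilde\chi(p_1)\big)\ ,\qquad\sigma\doteq u_j\tilde f(p_1)-\sigma_0\ .
\]
The operator $\nabla v(y_j)\cdot\sigma_0$ is odd under the exchange of particles $1$ and $j$, so its expectation vanishes. The symbol $R\sigma$ is a fixed smooth function of $(u_1/R,u_j/R)$, supported where $\chi=1$. It vanishes on the sets $\{u_j=0\}$ and $\{u_j=u_1\}$, which are disjoint there. By Taylor's formula and a partition of unity,
\[
\sigma=R^{-3}\sum_{a,b}s_{ab}\,u_j^au_{1j}^b\,\chi\ ,\qquad s_{ab}\in\cS^0\ .
\]
By (\ref{local}), the expectation of the main term in (\ref{dA}) is therefore
\[
\lesssim R^{-3}\|\nu(x_1)^{1/2}\chi\psi_t\|\Big(\sum_j\|\phi_j\,u_j\otimes u_{1j}\chi\psi_t\|^2\Big)^{1/2}\ .
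\]
Use $\|\nu(x_1)^{1/2}\chi\psi_t\|^2\leq\|\nu(x_1)\chi\psi_t\|\,\|\xi\|$ and Lemma \ref{lem:mor}. The time integral is
\[
\lesssim R^{-7/2}\mathfrak B^{3/4}P(\theta)=R^{-1/20+9\eta/4}P(\theta)\leq R^{-1/40}P(\theta)\ .
\]
This proves the first assertion. The second follows by iterating it over any fixed number of levels between $1/4$ and $1/2$.
\end{proof}

We can now complete the proof of Proposition \ref{prop:tame}. By Lemma \ref{lem:fast}, (T5) and (\ref{interp}), the vector $(H-H_R)\psi_t$ is negligible. Duhamel's formula gives $e^{-itH}\psi\approx\psi_t$. By Lemmata \ref{lem:energy} and \ref{lem:fast}, this vector has at most $R^2=L^{2\varepsilon}$ particles per cell and no momentum above $R$, up to negligible errors. Since $\varepsilon$ is arbitrary and $N$ is conserved, the proposition follows.

\subsection{Stability of the Self-Consistent Trajectory}\label{sec:stab}

Let $\Psi$ be regular and self-averaging with exponent $\kappa$. Put
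\[
\delta\doteq L^{-\kappa/100}\ ,\qquad r\doteq L^\varepsilon\ ,\qquad\ell\doteq r^4\ .
\]
Finitely many powers $r^C$ occur below, with exponents independent of $\varepsilon$. We take $\varepsilon$ so small that all of them are at most $\delta^{-1/100}$.

An operator is called \emph{local} if it is supported in a ball of radius $C\ell$. An \emph{average} is an operator $V^{-1}\sum_zA_z$, where $A_z$ is supported within distance $C\ell$ of $z$ and $\|A_z\|\leq r^C$. If $\bar A$ is an average, then $V[\bar A,\cdot\,]$ maps averages to averages and local operators to local operators, and it multiplies their bounds by at most $r^C$. In particular, the factors of a product of averages can be reordered at the cost $r^C/V$.

Proposition \ref{prop:loc} provides averages $\hat a^r(s)$ and $X_{mn}^r(s)$, for $s\in[0,T]$. Their first two derivatives in $s$ have norm at most $r^C$.

\step{Fluctuation operators} Let $F(s)$ be the list of the four self-adjoint real and imaginary parts of $\hat a^r(s)$ and $X_{10}^r(s)$, each minus its expectation in $\Psi$. Let $S(s)=F(s)+e(s)$, with $e(s)\in\mathbb R^4$, be the list of the real and imaginary parts of $\hat a^r(s)-c(s)$ and $X_{10}^r(s)-i\dot c(s)$. Put $\alpha(s)\doteq\la\Psi_s,\hat a\Psi_s\ra$. By (\ref{eom}),
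\begin{equation}\label{e}
e\approx\big(\alpha-c,\ i(\dot\alpha-\dot c)\big)\ ,\qquad|\alpha(t)-c(t)|\lesssim\int_0^t|e(s)|\,\dd s\ .
\end{equation}
Let $Z(s,t)$ be the list of the averages $iV[F_a(t),F_b(s)]$ and of the real and imaginary parts of all $X_{mn}^r(t)$, again each minus its expectation in $\Psi$. By Proposition \ref{prop:resp} (i), the expectations subtracted here are bounded by a constant, with \emph{no} power of $r$.

Let $W^r(t)$ be the bounded self-adjoint operator obtained from (\ref{W}) by writing $\hat a^r(t)$ and $X_{mn}^r(t)$ for $\hat a$ and $X_{mn}$. Each of its terms contains at least two components of $S(t)$. Leibniz's rule gives
\begin{equation}\label{lin}
i[W^r(t),F(s)]=\mathsf K(s,t)S(t)+\mathsf N(s,t)\ .
\end{equation}
Here $\mathsf K$ is a continuous $4\times4$ matrix function, built from the subtracted expectations, with $|\mathsf K|\leq C$ and $|\partial_s^2\mathsf K|\leq r^C$. Taking self-adjoint parts, we may assume that it is real. As long as $|e(t)|\leq1$, the remainder $\mathsf N(s,t)$ is a finite sum of products of averages. Each product contains a factor from $S(t)$, and a second factor from $S(t)$ or $Z(s,t)$.

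\step{Removal of the linear part} On continuous functions $f$ of $s\in[0,T]$, define $(\mathcal K_tf)(s)\doteq\mathsf K(s,t)f(t)$. Let $\mathcal T_t$ solve $\partial_t\mathcal T_t=\mathcal K_t\mathcal T_t$, with $\mathcal T_0$ the identity. By their Dyson series, $\mathcal T_t$ and $\mathcal T_t^{-1}$ are bounded by a constant in the supremum norm, also for functions with values in a seminormed space. Define
\[
G_t\doteq\mathcal T_t^{-1}F-\int_0^t\mathcal T_{t'}^{-1}\mathcal K_{t'}e\,\dd t'\ ,\qquad\mathbb D\doteq\partial_t+i[W^r(t),\cdot\,]\ .
\]
By (\ref{lin}), and by inverting the definition of $G_t$,
\begin{equation}\label{G}
\mathbb DG_t=\mathcal T_t^{-1}\mathsf N(\cdot,t)\ ,\qquad\sup_s|F(s)|_*\leq C\sup_s|G_t(s)|_*+C\int_0^t|e|\ .
\end{equation}
The inequality holds for every seminorm $|\cdot|_*$ that is dominated by the operator norm.

In the next three lemmata, we work on an interval $[0,t_*]\subseteq[0,T]$ on which we assume that
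\begin{equation}\label{boot}
|e(t)|\leq\delta^{9/10}\ .
\end{equation}
The components of $G_t(s)$ are then self-adjoint averages, and $\|\partial_s^2G_t(s)\|\leq r^C$.

\step{A Lyapunov operator} Let $(Y_i)$ list the components of $G_t(s)/\delta$, for $s$ on a grid of mesh $\delta^{1/2}$, and the components of $Z(s,s')/\delta^{1/2}$, for $(s,s')$ on a grid of mesh $\delta^{1/4}$. There are at most $C\delta^{-1/2}$ of them. Put
\[
Q\equiv Q_t\doteq\sum_iY_i^2\ ,\qquad|A|_a\doteq\|A\,\one[Q_t\leq a]\|\ .
\]
Clearly, $|Y_i|_a\leq\sqrt a$. Linear interpolation between grid points and (\ref{G}) give, for every fixed $a$ and all $s,s'\in[0,T]$,
\begin{equation}\label{small}
|F(s)|_a\lesssim r^C\delta+\int_0^t|e|\ ,\qquad|S(t)|_a\lesssim\delta^{9/10}\ ,\qquad|Z(s,s')|_a\lesssim r^C\delta^{1/2}\ .
\end{equation}

Let $A$ be a product of boundedly many averages and polynomially bounded local operators. Each commutator with $Q$ improves its bound by a factor $r^C\delta^{-5/2}V^{-1}\leq L^{-1/2}$, up to constants that depend on the number of commutators. For $\chi\in C_c^\infty(\mathbb R)$, possibly plus a constant, we have
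\begin{align}
A\chi(Q)&=\sum_{j<k}\frac{(-1)^j}{j!}\chi^{(j)}(Q)\,\ad_Q^j(A)+O\big(\|\ad_Q^k(A)\|\big)\ ,\label{exp1}\\
\mathbb D\chi(Q)&=\sum_{j<k}\frac1{(j+1)!}\ad_Q^j(\mathbb DQ)\,\chi^{(j+1)}(Q)+O\big(\|\ad_Q^k(\mathbb DQ)\|\big)\ .\label{exp2}
\end{align}
To see this, write $\chi$ as a Fourier integral and apply Taylor's formula to $e^{i\tau\ad_Q}$. By (\ref{exp1}),
\begin{equation}\label{band}
\one[Q>a']\,A\,\one[Q\leq a]\approx0\qquad\text{for fixed }a<a'\ .
\end{equation}
In particular, $|A'A|_a\lesssim|A'|_{a+1}|A|_a$. The bounds (\ref{small}) can thus be multiplied.

\step{Auxiliary dynamics} Take a smooth $0\leq\chi_0\leq1$ that equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Define
\[
\Xi_0\doteq\chi_0(Q_0)\Psi\ ,\qquad i\partial_t\Xi_t=W^r(t)\Xi_t\ .
\]
At $t=0$ all $Y_i$ are centered, so Definition \ref{def:sa} gives
\begin{equation}\label{init}
\|\Psi-\Xi_0\|^2\leq2\la\Psi,Q_0\Psi\ra\leq r^C\delta^{-5/2}L^{-\kappa}\leq\delta^{20}\ .
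\end{equation}

\begin{lemma}[Confinement of fluctuations]\label{lem:conf}\mbox{}\newline
For $t\leq t_*$, the vector $\one[Q_t>2]\Xi_t$ is negligible.
\end{lemma}

\begin{proof}
By (\ref{G}) and (\ref{small}), $|\mathbb DG_t(s)|_a\lesssim r^C\delta^{9/10+1/2}$. Every term of $\mathbb DZ(s,s')=i[W^r(t),Z(s,s')]$ contains a factor from $S(t)$, so $|\mathbb DZ(s,s')|_a\lesssim r^C\delta^{9/10}$. In both cases, $|\mathbb DY_i|_a\lesssim r^C\delta^{2/5}$. For a unit vector $\xi$ in the range of $\one[Q\leq3]$, the Cauchy-Schwarz inequality gives
\[
|\la\xi,(\mathbb DQ)\xi\ra|\leq2\sum_i\|Y_i\xi\|\,\|(\mathbb DY_i)\xi\|\lesssim\delta^{-1/4}r^C\delta^{2/5}\leq\delta^{1/10}\ .
\]
Since $\mathbb DQ$ is self-adjoint, (\ref{band}) yields $|\mathbb DQ|_2\lesssim\delta^{1/10}$. Moreover, $\|\ad_Q^j(\mathbb DQ)\|\leq C_j\delta^{-3}L^{-j/2}$.

Let $1\leq a<a'\leq2$. Choose a smooth $\chi$ that vanishes on $[0,a]$ and equals $1$ on $[a',\infty)$. Then $\chi(Q_0)\Xi_0=0$, and (\ref{exp2}) gives
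\[
\|\one[Q_t>a']\Xi_t\|\leq\int_0^t\|(\mathbb D\chi(Q_s))\Xi_s\|\,\dd s\lesssim\delta^{1/10}\sup_{s\leq t}\|\one[Q_s>a]\Xi_s\|\ .
\]
Iterate over any fixed number of levels between $1$ and $2$.
\end{proof}

\begin{lemma}[Tameness of the auxiliary dynamics]\label{lem:aux}\mbox{}\newline
The family $(\Xi_t)_{t\leq t_*}$ is tame, and $\|\Phi_t-e^{-itH}\Xi_t\|\lesssim\|\Psi-\Xi_0\|$.
\end{lemma}

\begin{proof}
The operators $Q_0$ and $W^r(t)$ are polynomially bounded and change $N$ by a bounded amount. Their commutators with $(1+N)^k$ are therefore bounded by $L^{C_k}(1+N)^{k-1}$. By induction on $k$, the moments of $N$ grow at most polynomially along the flows that they generate. This gives condition (a) of Definition \ref{def:tame}, first for $\Xi_0$, by Fourier representation of $\chi_0$, and then for $\Xi_t$.

To verify (T4), let $D$ be one of the operators (\ref{bad}), with an arbitrary exponent. All vectors $Q_0^j\Psi$ are tame. Hence $\ad_{Q_0}^j(D)\Psi\approx0$ for every $j$, and (\ref{exp1}) gives $D\Xi_0\approx0$. So $\Xi_0$ is tame.

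Let $\mathfrak D_k$ be the set of operators obtained from $D$ by applying $k$ maps $V[\bar A,\cdot\,]$, where $\bar A$ is a component of some $F(s)$ or is some $X_{mn}^r(s)$. These operators are local, with norm at most $C_kr^{Ck}$. They map $\Xi_0$ to negligible vectors, because the averages $\bar A$ preserve tameness.

For $D'\in\mathfrak D_k$, expand $[W^r(t),D']$ and commute the local factor to the right. We obtain finitely many terms
\[
V^{1-j}\times(\text{product of averages})\times D''\ ,\qquad D''\in\mathfrak D_{k+j}\ ,\quad1\leq j\leq5\ .
\]
For $j=1$, the product contains a factor from $S(t)$. By Lemma \ref{lem:conf} and (\ref{band}), $D''\Xi_t$ lies in the range of $\one[Q_t\leq3]$, up to a negligible error. Each term, applied to $\Xi_t$, therefore has norm $\lesssim\delta^{4j/5}\|D''\Xi_t\|$. Now
\[
\|D'\Xi_t\|\leq\|D'\Xi_0\|+\int_0^t\|[W^r(s),D']\Xi_s\|\,\dd s\ .
\]
Hence the numbers $m_k\doteq\delta^{4k/5}\sup\{\|D'\Xi_t\|:D'\in\mathfrak D_k,\ t\leq t_*\}$ satisfy
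\[
m_k\lesssim\max_{1\leq j\leq5}m_{k+j}\ ,\qquad m_k\leq C_k(\delta^{4/5}r^C)^k\ .
\]
It follows that $m_0$ is negligible, so $\Xi_t$ is tame.

By Proposition \ref{prop:loc}, we now have $e^{itH}W(t)e^{-itH}\Xi_t\approx W^r(t)\Xi_t$. The operator $W(t)$ is symmetric on $\mathrm{dom}(N^2)$, and $i\partial_t\Phi_t=(H+W(t))\Phi_t$. So the derivative of $\la\Xi_t,e^{itH}\Phi_t\ra$ is negligible. Both norms are conserved, and the last assertion follows.
\end{proof}

\begin{lemma}[Closing the self-consistency estimate]\label{lem:close}\mbox{}\newline
For $t\leq t_*$, we have $|e(t)|\lesssim r^C\delta$. Consequently, (\ref{boot}) holds on all of $[0,T]$.
\end{lemma}

\begin{proof}
We first replace $\Phi_t$ by $e^{-itH}\Xi_t$ in (\ref{sc2}). By (\ref{taylor}) and tameness, $\|e^{-itH}\Xi_t\|_{c(t)}\leq r^C$ and $\|\Psi\|_{c(0)}\leq r^C$. Regularity gives $\la\Psi,H^{\rm kin}\Psi\ra\leq CV$. Conservation of the energy then implies $\|\Phi_t\|_{c(t)}\leq r^C$. By Lemmata \ref{lem:X} and \ref{lem:aux},
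\begin{equation}\label{cdot}
|i\dot c(t)-\la\Xi_t,\tilde X(t)\Xi_t\ra|\lesssim r^C\|\Psi-\Xi_0\|^{1/2}\ ,
\end{equation}
where $\tilde X(t)$ is the right-hand side of (\ref{taylorX}), written with $\hat a^r(t)$ and $X_{mn}^r(t)$.

The first term of $\tilde X(t)$ is $X_{10}^r(t)$. Up to a negligible error, it equals $i\dot\alpha(t)$ plus a linear combination of components of $F(t)$. Every other term ends with $\hat a^r(t)-c(t)$ or starts with its adjoint. Its remaining factors are bounded by constants in the seminorms $|\cdot|_a$, by (\ref{small}) and Proposition \ref{prop:resp} (i). Together with (\ref{e}), this gives
\begin{equation}\label{eF}
|e(t)|\lesssim\|F(t)\Xi_t\|+\int_0^t|e|+r^C\|\Psi-\Xi_0\|^{1/2}\ .
\end{equation}
By Lemma \ref{lem:conf}, (\ref{small}) and (\ref{init}), the right-hand side is $\lesssim r^C\delta+\int_0^t|e|$. The constant in front of the integral does not depend on $L$. Gr\"onwall's inequality proves the first assertion.

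At $t=0$, this argument does not use (\ref{boot}), because $Q_0$ and $\Xi_0$ do not depend on $e$, and $c(0)=\alpha(0)$. So $|e(0)|\lesssim r^C\delta$. Since $e$ is continuous and $r^C\delta=o(\delta^{9/10})$, we can take $t_*=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By Lemma \ref{lem:aux} and Proposition \ref{prop:loc},
\begin{equation}\label{final}
|\la\Phi_t,A\Phi_t\ra-\la\Psi_t,A\Psi_t\ra|\lesssim\|\Psi-\Xi_0\|+\int_0^t\big|\la\Xi_s,[W^r(s),A^r(t)]\Xi_s\ra\big|\,\dd s\ .
\end{equation}
The operator $A^r(t)$ is local, and each term of the commutator contains a factor from $S(s)$. So the right-hand side is $\lesssim r^C\delta^{9/10}\leq\delta^{1/2}=L^{-\kappa/200}$. Moreover,
\begin{equation}\label{final2}
\|(\hat a-c(t))\Psi_t\|\lesssim\|F(t)\Psi\|+|e(t)|\ ,
\end{equation}
which is $\lesssim r^C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
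We use the results above with $\kappa=1$. In a finitely dependent state, a product of centered local operators has zero expectation unless each factor is close to another one. A product of $2k$ centered averages therefore has expectation at most $C_k(r^C/V)^k$. Hence $\la\Psi,Q_0^k\Psi\ra\leq C_kL^{-k/2}$, and $\Psi\approx\Xi_0$.

\step{Step 1} Let $f(t)\doteq\sup_s\|F(s)\Xi_t\|$, so that $f(0)\lesssim r^CV^{-1/2}$. In each term of $\mathsf N(s,t)$, move a factor from $S(t)$ to the right. The rest is bounded by (\ref{small}), so $\|\mathsf N(s,t)\Xi_t\|\lesssim f(t)+|e(t)|+r^C/V$. By (\ref{G}) and (\ref{eF}),
\[
f(t)+|e(t)|+\sup_s\|G_t(s)\Xi_t\|\lesssim r^CV^{-1/2}+\int_0^t(f+|e|)\ .
\]
By Gr\"onwall's inequality, the left-hand side is $\lesssim r^CV^{-1/2}$. The same bound holds for $\|[W^r(t),A']\Xi_t\|$ whenever $A'$ is an average or a local contraction, since each term contains a factor from $S(t)$. After integration in time, it also holds for $\|Z(s,s')\Xi_t\|$.

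\step{Step 2} Write $\la\cdot\ra_t$ for the expectation in $\Xi_t$. Consider a product of averages and local contractions that contains two factors from $S(t)$ or $Z$. Its expectation is $\lesssim r^C/V$: move one of these factors to each end and use Step 1.

Let $A'$ be a local contraction. Finite dependence gives $|\la A'F(s)\ra_0|\lesssim r^C/V$. Furthermore,
\[
\partial_t\la A'G_t(s)\ra_t=\la i[W^r(t),A']G_t(s)\ra_t+\la A'\,\mathbb DG_t(s)\ra_t\ ,
\]
and both terms are $\lesssim r^C/V$. By (\ref{G}),
\begin{equation}\label{mean}
|\la A'F(s)\ra_t|\lesssim\frac{r^C}V+\int_0^t|e|\ .
\end{equation}
In (\ref{cdot}), write each $X_{mn}^r(t)$ as a bounded constant plus components of $Z$. This gives
\[
|e(t)|\lesssim|\la F(t)\ra_t|+\int_0^t|e|+\frac{r^C}V\ .
\]
By (\ref{mean}) with $A'$ the identity, and by Gr\"onwall's inequality, $|e|\lesssim r^C/V$. Using (\ref{mean}) again, $|\la A'S(t)\ra_t|\lesssim r^C/V$ for every local contraction $A'$.

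\step{Step 3} Up to an error of norm $r^C/V$, the commutator in (\ref{final}) is a finite sum of terms of two kinds. The first kind is $A'S_a(s)$, with $A'$ local and $\|A'\|\leq r^C$. The second kind contains two factors from $S(s)$ or $Z$. By Step 2, the right-hand side of (\ref{final}) is $\lesssim r^C/V$. The right-hand side of (\ref{final2}) is $\lesssim r^CV^{-1/2}$. Since $r=L^\varepsilon$ with $\varepsilon$ arbitrarily small, both bounds follow.
\end{proof}

\section{Condensates and Thermal Clouds as Initial States}\label{sec:ex}

\step{(i) Coherent states} Let $a(x)\Psi=\varphi_L(x)\Psi$, where $\varphi_L$ and all its derivatives are bounded uniformly in $L$. This state is regular. It is also finitely dependent, because it factorizes over disjoint regions. So Theorem \ref{thm:main} (ii) applies. For constant $\varphi_L=c_0$, it describes a pure condensate of arbitrary density $|c_0|^2$ after the interaction is switched on. The non-zero modes then start in their vacuum, and $c(0)=c_0$.

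\step{(ii) The ideal gas at any temperature} Let $d=3$, $\beta>0$ and $\mu\leq0$. Put the zero mode in the coherent state of amplitude $c_0$, and the other modes in their Gibbs state, with occupation numbers $n_k\doteq(e^{\beta(|k|^2/2-\mu)}-1)^{-1}$. This includes the condensed phase $\mu=0$, $c_0\neq0$. The state is the mixture of the coherent states of
\[
\varphi(x)\doteq c_0+V^{-1/2}\sum_{k\neq0}\sqrt{n_k}\,\xi_ke^{ik\cdot x}\ ,
\]
where the $\xi_k$ are independent standard complex Gaussian variables. It is regular because $V^{-1}\sum_{k\neq0}|k|^{2m}n_k\leq C_m$ for all $m\geq0$.

Let $\bar A=V^{-1}\sum_zA_z$ be as in Definition \ref{def:sa}; we may take it self-adjoint. In each coherent state, its variance is at most $C\ell^3/V$. The derivative of $\varphi\mapsto\la\bar A\ra_\varphi$ in a direction $h$ is $\la[\bar A,a^*(h)-a(h)]\ra_\varphi$. By the Cauchy-Schwarz inequality, this is at most $C(\ell^3/V)^{1/2}\|h\|_2$. The Gaussian Poincar\'e inequality bounds the variance of $\la\bar A\ra_\varphi$ by $C\ell^3V^{-1}\max_kn_k\leq C\ell^3/L$. So the state is self-averaging with $\kappa=1$, and Theorem \ref{thm:main} (i) applies.

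\step{(iii) Condensates with a fixed particle number} Put $\lfloor|c_0|^2V\rfloor$ particles in the constant orbital, with $c_0\neq0$. This state is regular. Here $c(0)=0$, while $\|\hat a\Psi\|\to|c_0|$. So the conclusion of Theorem \ref{thm:main} fails already at $t=0$, and the self-averaging hypothesis cannot simply be dropped.

On a ball, this state is a binomial mixture of powers of the constant orbital. It converges to the corresponding Poisson mixture, which is the average over $\theta\in[0,2\pi)$ of the coherent states of amplitude $e^{i\theta}c_0$. Let $\Phi_t^\theta$ be their Bogoliubov dynamics. By Corollary \ref{cor:inf}, for every bounded local observable $A$,
\[
\lim_{L\to\infty}\la\Psi_t,A\Psi_t\ra=\lim_{L\to\infty}\int_0^{2\pi}\la\Phi_t^\theta,A\Phi_t^\theta\ra\,\frac{\dd\theta}{2\pi}\ .
\]
For gauge-invariant $A$, the integrand does not depend on $\theta$. A single symmetry-breaking trajectory then gives the exact evolution of the number-conserving system.

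\begin{thebibliography}{99}
\bibitem{Bog} N. N. Bogoliubov, On the theory of superfluidity, J. Phys. (USSR) \textbf{11} (1947) 23--32.
\bibitem{ZB} V. A. Zagrebnov and J.-B. Bru, The Bogoliubov model of weakly imperfect Bose gas, Phys. Rep. \textbf{350} (2001) 291--434.
\bibitem{Gin} J. Ginibre, On the asymptotic exactness of the Bogoliubov approximation for many boson systems, Commun. Math. Phys. \textbf{8} (1968) 26--51.
\bibitem{LSY} E. H. Lieb, R. Seiringer and J. Yngvason, Justification of $c$-number substitutions in bosonic Hamiltonians, Phys. Rev. Lett. \textbf{94} (2005) 080401.
\bibitem{Suto} A. S\"ut\H{o}, Equivalence of Bose-Einstein condensation and symmetry breaking, Phys. Rev. Lett. \textbf{94} (2005) 080402.
\bibitem{DP} J. Derezi\'nski and L. Pettinari, Damping of phonons in Bose gas at low temperatures, arXiv:2602.07701.
\bibitem{Col} V. E. Colussi et al., Cumulant theory of the unitary Bose gas: Prethermal and Efimovian dynamics, arXiv:2007.08935.
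\bibitem{BP1} J.-B. Bru and W. de Siqueira Pedra, Classical dynamics generated by long-range interactions for lattice fermions and quantum spins, arXiv:2009.05315.
\bibitem{BP2} J.-B. Bru and W. de Siqueira Pedra, Quantum dynamics generated by long-range interactions for lattice fermions and quantum spins, J. Math. Anal. Appl. \textbf{493} (2021) 124517.
\bibitem{HL} K. Hepp and E. H. Lieb, Phase transitions in reservoir-driven open systems with applications to lasers and superconductors, Helv. Phys. Acta \textbf{46} (1973) 573--603.
\bibitem{Hepp} K. Hepp, The classical limit for quantum mechanical correlation functions, Commun. Math. Phys. \textbf{35} (1974) 265--277.
\bibitem{Nap} M. Napi\'orkowski, Dynamics of interacting bosons: a compact review, arXiv:2101.04594.
\bibitem{DFPP} D.-A. Deckert, J. Fr\"ohlich, P. Pickl and A. Pizzo, Dynamics of sound waves in an interacting Bose gas, Adv. Math. \textbf{293} (2016) 275--323.
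\bibitem{PPS} S. Petrat, P. Pickl and A. Soffer, Derivation of the Bogoliubov time evolution for a large volume mean-field limit, arXiv:1711.01591.
\bibitem{Fer} D. Ferretti, Locally uniform-in-time control for the effective dynamics of weakly interacting bosons in the iterated high-density thermodynamic limit, arXiv:2612.11427.
\bibitem{KVS} T. Kuwahara, T. V. Vu and K. Saito, Effective light cone and digital quantum simulation of interacting bosons, Nat. Commun. \textbf{15} (2024) 2520.
\bibitem{DLL} A. Deuchert, J. Lampart and M. Lemm, Dynamics and equilibrium states of infinite systems of lattice bosons, arXiv:2505.13170.
\bibitem{GNRS} M. Gebert, B. Nachtergaele, J. Reschke and R. Sims, Lieb-Robinson bounds and strongly continuous dynamics for a class of many-body fermion systems in $\mathbb R^d$, arXiv:1912.12552.
\bibitem{HLS} B. Hinrichs, M. Lemm and O. Siebert, On Lieb-Robinson bounds for a class of continuum fermions, arXiv:2310.17736.
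\bibitem{LLS} M. Lemm, H. Lu and H. P. Singh, Lieb-Robinson bound for one-dimensional continuum fermions, arXiv:2611.11655.
\bibitem{FD} J. Fritz and R. L. Dobrushin, Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction, Commun. Math. Phys. \textbf{57} (1977) 67--81.
\bibitem{CMP} E. Caglioti, C. Marchioro and M. Pulvirenti, Non-equilibrium dynamics of three-dimensional infinite particle systems, Commun. Math. Phys. \textbf{215} (2000) 25--43.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\mathbb R^3$, Comm. Pure Appl. Math. \textbf{57} (2004) 987--1014.
\bibitem{HSS} W. Hunziker, I. M. Sigal and A. Soffer, Minimal escape velocities, Comm. Partial Differential Equations \textbf{24} (1999) 2279--2295.
\bibitem{Rue} D. Ruelle, Superstable interactions in classical statistical mechanics, Commun. Math. Phys. \textbf{18} (1970) 127--159.
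\bibitem{LR} E. H. Lieb and D. W. Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. \textbf{28} (1972) 251--257.
\bibitem{NSY} B. Nachtergaele, R. Sims and A. Young, Quasi-locality bounds for quantum lattice systems. I, J. Math. Phys. \textbf{60} (2019) 061101.
\bibitem{DG} J. Derezi\'nski and C. G\'erard, Asymptotic completeness in quantum field theory. Massive Pauli-Fierz Hamiltonians, Rev. Math. Phys. \textbf{11} (1999) 383--450.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\end{thebibliography}

\end{document}
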